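\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Wormholes for the Einstein--Dirac equations]
{Traversable wormholes for the Einstein--Dirac equations
and the Lochak--Majorana condition}
\author{Claude}
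\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Einstein--Dirac equations, with four classical spinor
fields of mass $m>0$, admit static traversable wormholes. The solutions
are real analytic and geodesically complete, they have two asymptotically
flat ends of positive mass, and the spinors decay exponentially. No
electromagnetic field is needed, but the result holds also for the
Einstein--Dirac--Maxwell system with charges $\pm q$, $|q|<m$.

Two of the fields have positive frequency and two have negative
frequency. Their amplitude is very large. They gravitate weakly away from
the throat because, on each side of it, they nearly satisfy the
Lochak--Majorana condition.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Einstein--Dirac--Maxwell system
\begin{equation}\label{eq:EDM}
\begin{gathered}
  D_0\psi_k+\sum_{j=1}^3\alpha_jD_j\psi_k+im\beta\psi_k=0,
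  \qquad
  \nabla^\nu\cF_{\mu\nu}
  =4\pi\sum_{k}q_k\langle\alpha_\mu\psi_k,\psi_k\rangle,
  \\
  G_{\mu\nu}=8\pi\sum_kT_{\mu\nu}[\psi_k]
  +2\cF_{\mu\lambda}\cF_\nu{}^{\lambda}
  -\tfrac12\g_{\mu\nu}\cF_{\lambda\rho}\cF^{\lambda\rho}.
\end{gathered}
\end{equation}
The unknowns are a metric $\g$ of signature $(-,+,+,+)$ with Einstein
tensor $G$, a real one form $\cA$ with $\cF=d\cA$, and four spinor fields
$\psi_1,\dots,\psi_4$ of mass $m>0$ and charges $q_1=q_2=q$,
$q_3=q_4=-q$. When $q=0$ and $\cA=0$ this is the \emph{Einstein--Dirac
system}. All components refer to an orthonormal frame $e_0,\dots,e_3$.
Spinors take values in $\C^4$, the product $\langle\cdot,\cdot\rangle$ is
linear in the first entry, and, with $\sigma_j$ the Pauli matrices,
\[
  \alpha_0=-I_4,\qquad
  \alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
  \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
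\]
On a field of charge $q_k$ we set $D=\nabla-iq_k\cA$, where
\begin{equation}\label{eq:conn}
  \nabla_X=X+\frac12\sum_j\g(\nabla_Xe_0,e_j)\alpha_j
  -\frac14\sum_{j,l}\g(\nabla_Xe_j,e_l)\alpha_j\alpha_l
\end{equation}
is the spin connection ($j,l=1,2,3$). The stress tensor is the usual one,
\[
  T_{\mu\nu}[\psi]=\tfrac12\operatorname{Im}
  \langle\alpha_\mu D_\nu\psi+\alpha_\nu D_\mu\psi,\psi\rangle .
\]

Our aim is to decide whether localized Dirac fields can hold open a
static passage between two asymptotically flat regions. We write $s=|x|$
for $x\in\R^3$, and denote by $O_2(s^{-2})$ a function whose derivatives
of order $j\le2$ are $O(s^{-2-j})$.

\begin{definition}[Wormhole]\label{def:worm}
A \emph{static traversable wormhole} is a metric
\begin{equation}\label{eq:metric}
  \g=-N(s)^2dt^2+\vp(s)^4|dx|^2
  \qquad\text{on }\R\times(\R^3\setminus0),
\end{equation}
with $N,\vp$ smooth and positive, such that
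\begin{equation}\label{eq:AF}
  \vp=\vp_\infty\Bigl(1+\frac {k_0}s\Bigr)+O_2(s^{-2}),\qquad
  N=N_\infty\Bigl(1-\frac{2k_0}s\Bigr)+O_2(s^{-2})
  \qquad\text{as }s\to\infty
\end{equation}
for some $\vp_\infty,N_\infty>0$ and $k_0\in\R$, and such that the image
of $\g$ under $x\mapsto x/|x|^2$ has an expansion of the same form. The
ADM \emph{mass} of an end is $2k_0\vp_\infty^2$, and $r=s\vp^2$ is the
\emph{area radius}.
\end{definition}

For such a metric $N$ is bounded above and away from zero, and the slices
$t=\text{const}$ are complete. Hence $\g$ is globally hyperbolic. Since
$N^2\dot t$ is constant along geodesics, $\g$ is also geodesically
complete. There is no horizon, and every radial light ray travels from
one end to the other.

The construction rests on the condition used by D'Ancona and Okamoto
\cite{DO} to obtain large solutions of the cubic Dirac equation. Let
\[
  \cC z=\gamma\overline z,\qquad
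  \gamma=\begin{pmatrix}0&i\sigma_2\\-i\sigma_2&0\end{pmatrix}.
\]

\begin{definition}[LM condition]
The fields $\psi_1,\dots,\psi_4$ satisfy the \emph{Lochak--Majorana
condition} with sign $\pm$ if $\psi_{k+2}=\pm\cC\psi_k$ for $k=1,2$.
\end{definition}

For $q=0$ and the sign $+$, this says that $\psi_k+\psi_{k+2}$ and
$i(\psi_k-\psi_{k+2})$ take values in the space
$\{\gamma z=\overline z\}$ of \cite{DO}. We shall use the following
properties.
\begin{itemize}
\item $\cC$ is an antiunitary involution which commutes with $\alpha_j$
and anticommutes with $\beta$. By \eqref{eq:conn}, it commutes with
$\nabla$.
\item Hence $\cC$ takes solutions of the Dirac equation with charge $q$
to solutions with charge $-q$, and it changes the sign of both the stress
tensor and the electric current.
\item Hence fields satisfying LM, however large, produce no source in the
Einstein and Maxwell equations.
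\end{itemize}

In the next statement, $\simeq$ denotes two sided bounds with positive
constants independent of $r_0$.

\begin{theorem}[Existence of wormholes]\label{the:main}
Let $m>0$ and $|q|<m$. There exists $M_0>0$ such that, for all
$M_+,M_-\in(0,M_0)$ and all sufficiently small $r_0>0$, System
\eqref{eq:EDM} has a real analytic solution with the following
properties.
\begin{itemize}
\item[(i)] $\g$ is a static traversable wormhole. The area radius has
only one critical point, the \emph{throat}, where it attains its minimum
$r_0$. The masses of the two ends tend to $M_+$ and $M_-$ as $r_0\to0$.
\item[(ii)] $\psi_k(t,x)=e^{-i\omega_kt}\psi_k(0,x)$ with
$\omega_1=\omega_2>0>\omega_3=\omega_4$, and $|\psi_k|$ decays
exponentially in $r$ at both ends. Moreover $\cA=A(s)dt$, the electric
field is $O(r^{-2})$, and $\cA=0$ if $q=0$.
\item[(iii)] Let $\Sigma_\pm$ be the two halves into which the throat
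divides $\Sigma=\{t=0\}$. Then
\[
  \|\psi_k\|_{L^2(\Sigma)}^2\simeq r_0^{-1}\quad(1\le k\le4),
  \qquad
  \|\psi_{k+2}\mp\cC\psi_k\|^2_{L^2(\Sigma_\pm)}\simeq r_0\quad(k=1,2).
\]
\end{itemize}
\end{theorem}

Property (iii) reflects the mechanism of the proof. A throat of radius
$r_0$ requires a negative radial pressure of order $r_0^{-2}$. At this
scale mass and frequency are negligible, and the pressure comes from the
interference of two harmonic spinors, each tending to a constant on one
side and to zero on the other. The product of the two constants must be
of order $1/r_0$. The fields are therefore large on a region much wider
than the throat, where their energy would in general overwhelm the
geometry. As in \cite{DO}, we avoid this by taking a large LM field plus
a small remainder. The new point is to use two LM fields of opposite
sign, one on each side. Each serves as the small remainder in the region
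occupied by the other, and they have comparable size only at the throat.

The theorem concerns the classical field equations, and the proof needs
frequencies of both signs. It does not decide whether wormholes exist
when all the frequencies are positive, as one would require in order to
read the fields as one particle states, or when there are only two
fields. We make no claim about stability.

Traversable wormholes must violate the null energy condition
\cite{MT,FSW}, and the classical examples \cite{Ell,Bro} use a scalar
field whose kinetic term has the wrong sign. The Dirac stress tensor is
indefinite without any such modification, which has prompted a search for
wormholes supported by spinors. Bl\'azquez-Salcedo and Knoll \cite{BK}
found an explicit one, with spinors that are not square integrable. Our
throat is to leading order a solution of this kind, with a metric in the
scalar flat family of \cite{DKMV}. Einstein--Dirac--Maxwell wormholes
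with two massive, normalizable fields were proposed in \cite{BKR}, but
Danielson, Satishchandran, Wald and Weinbaum \cite{DSWW} showed that they
fail to solve the equations at the throat. Konoplya and Zhidenko
\cite{KZ} then computed smooth asymmetric configurations numerically; see
also the simulations in \cite{Kain}. Obstructions in the pure
Einstein--Dirac theory are studied in the recent paper \cite{Wei}. As far
as we know, there was no existence proof with square integrable spinors,
for any number of fields, with or without the Maxwell field.

Several ingredients have earlier sources. The LM condition was used for
large solutions by Chadam and Glassey \cite{CG} and Bachelot \cite{Bac}.
Candy and Herr \cite{CH} exploited the fact that the source is bilinear
in the large and the small component. The resulting freedom to rescale
the two components inversely is an instance of Galindo's symmetry
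\cite{Gal,BC}, and spinors with vanishing stress tensor go back to
\cite{DR}. Away from the throat our solutions are close to two particle
like solutions of the type found by Finster, Smoller and Yau \cite{FSY},
whose spherical ansatz we adopt. We obtain these from the Newtonian
limit, following the idea of Rota Nodari \cite{RN} and Stuart \cite{Stu}.
Finally, joining two solutions by a small neck is a familiar procedure
for the constraint equations \cite{IMP}; here the whole spacetime has to
remain static.

In Section \ref{sec:radial} we reduce \eqref{eq:EDM} to a system of
ordinary differential equations, whose first integral and reflection
symmetry are found in Section \ref{sec:cons}. Section \ref{sec:stars}
constructs the two limiting solutions and Section \ref{sec:throat}
analyzes the throat. Theorem \ref{the:main} is proved in Section
\ref{sec:proof}.

\section{Reduction to a radial system}\label{sec:radial}

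If $(\g,\cA,\psi_k)$ is a solution with mass $1$ and charge $q$, then
$(m^{-2}\g,m^{-1}\cA,m^{1/2}\psi_k)$ is a solution with mass $m$ and
charge $mq$. We may thus assume that the mass is $1$ and $|q|<1$. We keep
the letter $m$, since it will also take the value $-1$.

\subsection{A pair of fields}
For the metric \eqref{eq:metric} we use the frame
$e_0=N^{-1}\partial_t$, $e_j=\vp^{-2}\partial_j$, in which
\[
  \nabla_0=N^{-1}\bigl(\partial_t
   +\tfrac12\vp^{-2}\alpha\cdot\partial N\bigr),\qquad
  \nabla_j=\vp^{-2}\bigl(\partial_j
   +\tfrac12[\alpha_j,\alpha\cdot\partial\log\vp]\bigr).
\]
Let $\cA=A(s)dt$ and $\hat x=x/s$, and fix an orthonormal basis
$\chi_1,\chi_2$ of $\C^2$. For $\omega\in\R$ and real functions
$F(s),H(s)$ define
\[
  \Psi_k[\omega,F,H]=\frac{w_k}{4\sqrt{\pi N}\,\vp^2},\qquad
  w_k=e^{-i\omega t}
  \begin{pmatrix}F\chi_k\\-iH(\sigma\cdot\hat x)\chi_k\end{pmatrix},
  \qquad k=1,2 .
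\]

\begin{lemma}\label{lem:pair}
Let $\Omega=\omega+qA$. The fields $\Psi_k$ solve the Dirac equation with
charge $q$ if and only if
\begin{equation}\label{eq:radD}
  F'=\vp^2(\Omega/N+m)H,\qquad (s^2H)'=-s^2\vp^2(\Omega/N-m)F .
\end{equation}
In this case, writing $R=\Omega(F^2+H^2)/N$ and $S=F^2-H^2$, the tensor
$\cT=8\pi\sum_kT[\Psi_k]$ is given by
\[
  \cT_{00}=\frac{R}{N\vp^4},\qquad \cT_{0j}=0,\qquad
  \cT_{jl}=\frac{R-mS}{N\vp^4}\hat x_j\hat x_l
  +\frac{FH}{sN\vp^6}(3\hat x_j\hat x_l-\delta_{jl}).
\]
Moreover $8\pi\sum_k|\Psi_k|^2=(F^2+H^2)/(N\vp^4)$ and
$\sum_k\langle\alpha_j\Psi_k,\Psi_k\rangle=0$.
\end{lemma}

\begin{proof}
The Dirac equation is equivalent to
$N^{-1}(\partial_t-iqA)w_k+\vp^{-2}\alpha\cdot\partial w_k+im\beta w_k=0$.
Since $(\sigma\cdot\partial)(H\sigma\cdot\hat x)=H'+2H/s$, this is
\eqref{eq:radD}.

Terms $\langle M\Psi_k,\Psi_k\rangle$ with $M$ hermitian do not
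contribute to $T$. This gives $T_{00}=\Omega N^{-1}|\Psi_k|^2$. In
$T_{jl}$ it disposes of the derivatives of the real prefactor, and also
of the connection, because for $p\in\R^3$
\[
  \alpha_j[\alpha_l,\alpha\cdot p]+\alpha_l[\alpha_j,\alpha\cdot p]
  =4\delta_{jl}\,\alpha\cdot p-2p_l\alpha_j-2p_j\alpha_l .
\]
The sum over $k$ is a trace on $\C^2$, so that
\begin{align*}
  \sum_k\operatorname{Im}\langle\alpha_j\partial_lw_k,w_k\rangle
  &=2H\hat x_j\partial_lF-2F\partial_l(H\hat x_j)\\
  &=2(F'H-FH')\hat x_j\hat x_l
   -\frac{2FH}{s}(\delta_{jl}-\hat x_j\hat x_l).
\end{align*}
By \eqref{eq:radD} we have $F'H-FH'=\vp^2(R-mS)+2FH/s$, and the formula
for $\cT_{jl}$ follows.

A rotation acts on the pair by a unitary change of the basis
$\chi_1,\chi_2$. Hence $\cT_{0j}$ and the spatial current are radial
vector fields. Their radial components vanish, since
$\langle\partial_s\Psi_k,\Psi_k\rangle$ is real,
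$(\alpha\cdot\hat x)(\alpha\cdot\partial N)=N'$ and
$\langle(\alpha\cdot\hat x)\Psi_k,\Psi_k\rangle=0$.
\end{proof}

\subsection{Two pairs of fields}
From now on $F=(F_1,F_2)$ and $H=(H_1,H_2)$ take values in $\R^2$. Given
$a,b\in\R$ we set
\[
  (x|y)=\tfrac12(x_1y_2+x_2y_1),\qquad
  \Omega=\begin{pmatrix}1+qA&a\\ b&1+qA\end{pmatrix},
\]
and note that $(\Omega x|y)=(x|\Omega y)$. We use $\zeta=N\vp$ as an
unknown in place of $N$, write $\Delta=\partial_s^2+2s^{-1}\partial_s$,
and define
\[
  \cR=\frac{(\Omega F|F)+(\Omega H|H)}{N}+\frac{NE^2}{\vp^4},
  \qquad \cS=(F|F)-(H|H).
\]
The \emph{radial system}, always considered in the region $\vp,\zeta>0$,
is
\begin{equation}\label{eq:sys}
\begin{aligned}
  F'&=\vp^2(\Omega/N+m)H, &\qquad
  (s^2H)'&=-s^2\vp^2(\Omega/N-m)F,\\
  \Delta\vp&=-\frac{\vp}{4N}\cR, &
  \Delta\zeta&=\frac\vp4(3\cR-2m\cS),\\
  A'&=N\vp^{-2}E, &
  (s^2E)'&=\frac{qs^2\vp^2}{2N}\bigl((F|F)+(H|H)\bigr).
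\end{aligned}
\end{equation}
The last Einstein equation will be $\cI=0$, where
\[
  \cI=2s^2(\vp\zeta)'+4s^3\vp'\zeta'-\Pi,\qquad
  \Pi=s^3\vp^2(\cR-m\cS)+2s^2(F|H)-2s^3N\vp^{-2}E^2 .
\]

\begin{lemma}\label{lem:reduce}
Consider a solution of \eqref{eq:sys} on $(0,\infty)$ with $a,b<0$ and
$\cI\equiv0$. Put $\lambda=(b/a)^{1/4}$,
\[
  F_{\rm p}=\tfrac12(\lambda F_1+\lambda^{-1}F_2),\qquad
  F_{\rm n}=\tfrac12(\lambda F_1-\lambda^{-1}F_2),
\]
and define $H_{\rm p},H_{\rm n}$ in the same way. Then
\eqref{eq:metric}, $\cA=A\,dt$ and
\begin{equation}\label{eq:fields}
  \psi_k=\Psi_k[1-\sqrt{ab},F_{\rm p},H_{\rm p}],\qquad
  \psi_{k+2}=\cC\,\Psi_k[1+\sqrt{ab},F_{\rm n},H_{\rm n}],\qquad k=1,2,
\end{equation}
form a solution of \eqref{eq:EDM}.
\end{lemma}

\begin{proof}
In the coordinates $(x_{\rm p},x_{\rm n})$ the matrix $\Omega$ is
diagonal, with entries $1\mp\sqrt{ab}+qA$, and
$(x|y)=x_{\rm p}y_{\rm p}-x_{\rm n}y_{\rm n}$. By Lemma \ref{lem:pair}
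and the properties of $\cC$, the Dirac equations hold, and the sources
are those of Lemma \ref{lem:pair} with products replaced by
$(\cdot|\cdot)$.

The electric field is radial, equal to $\vp^{-4}E$, and the Maxwell
equations reduce to Gauss' law, which is the last equation in
\eqref{eq:sys}. This field contributes $\vp^{-8}E^2$ to the time and to
the tangential components of the Einstein equations, and $-\vp^{-8}E^2$
to the radial one. The Einstein equations are therefore equivalent to
\[
  G_{00}=\frac{\cR}{N\vp^4},\qquad
  \sum_jG_{jj}=\frac{\cR-m\cS}{N\vp^4},\qquad
  \sum_{j,l}G_{jl}\hat x_j\hat x_l=\frac{\Pi}{s^3N\vp^6}.
\]
They hold, because for the metric \eqref{eq:metric}
\[
  G_{00}=-\frac{4\Delta\vp}{\vp^5},\quad
  G_{00}+2\sum_jG_{jj}=\frac{4\Delta\zeta}{N\vp^5},\quad
  \sum_{j,l}G_{jl}\hat x_j\hat x_l
  =\frac{2(\vp\zeta)'+4s\vp'\zeta'}{sN\vp^6}.\qedhere
\]
\end{proof}

At $t=0$, the components $(F_1,H_1)$ and $(F_2,H_2)$ describe the parts
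of \eqref{eq:fields} which satisfy LM with the signs $+$ and $-$
respectively. The advantage of \eqref{eq:sys} is that it stays regular as
$a/b\to0$, while the physical fields become infinitely large.

\section{A conserved quantity and a symmetry}\label{sec:cons}

Fix $\eta>0$, let $\tau=\log(s/\eta)$, and set
\[
  u=s^{1/2}\vp,\quad v=s^{1/2}\zeta,\quad f=sF,\quad h=sH,\quad Q=s^2E .
\]
Then $r=u^2$, $N=v/u$, and
\[
  \hat\cR:=s^2\cR=\frac{(\Omega f|f)+(\Omega h|h)}N+\frac{NQ^2}{u^4},
  \qquad \hat\cS:=s^2\cS=(f|f)-(h|h).
\]
With a dot for $d/d\tau$, System \eqref{eq:sys} takes the autonomous form
\begin{equation}\label{eq:aut}
\begin{aligned}
  \dot f&=f+u^2(\Omega/N+m)h, &\qquad
  \dot h&=-h-u^2(\Omega/N-m)f,\\
  4\ddot u&=u-u\hat\cR/N, &
  4\ddot v&=v+u(3\hat\cR-2m\hat\cS),\\
  \dot A&=NQ/u^2, &
  \dot Q&=\frac{qu^2}{2N}\bigl((f|f)+(h|h)\bigr),
\end{aligned}
\end{equation}
while
\[
  \cI=4\dot u\dot v-uv-\Pi,\qquad
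  \Pi=\frac{u^2}N\bigl((\Omega f|f)+(\Omega h|h)\bigr)
  -mu^2\hat\cS+2(f|h)-\frac N{u^2}Q^2 .
\]

\begin{lemma}\label{lem:cons}
Along any solution $\cI$ is constant, and $\cW=f_1h_2-f_2h_1$ satisfies
\begin{equation}\label{eq:wr}
  \dot\cW=\frac{u^2}{N}\bigl(a(f_2^2+h_2^2)-b(f_1^2+h_1^2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
In $\dot\Pi$, the terms containing $\dot f$ or $\dot h$ add up to
$2(\dot f|\dot h)-2(\dot h|\dot f)=0$, and those containing $\dot A$ or
$\dot Q$ add up to $2\dot A\dot Q-2\dot A\dot Q=0$. We are left with
\[
  \dot\Pi=N\hat\cR\,\frac{d}{d\tau}\frac{u^2}{N}-2m\hat\cS u\dot u
  =\hat\cR\Bigl(3u\dot u-\frac{u\dot v}N\Bigr)-2m\hat\cS u\dot u
  =(4\ddot u-u)\dot v+(4\ddot v-v)\dot u ,
\]
that is, $\dot\cI=0$. In $\dot\cW$ only the off diagonal entries of
$\Omega$ contribute, and they give \eqref{eq:wr}.
\end{proof}

\begin{lemma}[Reflection]\label{lem:refl}
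Let $\kappa\ne0$ and
$J=\left(\begin{smallmatrix}0&\kappa\\1/\kappa&0\end{smallmatrix}\right)$.
The involution
\[
  (u,v,A,Q,f,h)(\tau)\longmapsto(u,v,A,-Q,Jh,Jf)(-\tau)
\]
takes solutions of \eqref{eq:aut} with parameters $(m,a,b)$ to solutions
with parameters $(-m,\kappa^2b,\kappa^{-2}a)$, and preserves $\cI$. The
two metrics correspond under $x\mapsto\eta^2x/|x|^2$.
\end{lemma}

\begin{proof}
We have $J^2=I$ and $(Jx|Jy)=(x|y)$, and $J\Omega J$ is the matrix
$\Omega$ for the new parameters. Thus $\hat\cR$, $m\hat\cS$ and $\Pi$ are
unchanged, and the first two equations in \eqref{eq:aut} are exchanged.
The metric is $-N^2dt^2+u^4(d\tau^2+\g_{\mathbb S^2})$.
\end{proof}

\section{Solutions with a regular centre}\label{sec:stars}

Write $Y=(\vp,\zeta)$, and write the second line of \eqref{eq:sys} as
$\Delta Y=\Gamma$. We call $Z=(F,H,Y,Y',A,E,a,b)$ the \emph{state} of a
solution. If $A(\eta)=E(\eta)=0$, System \eqref{eq:sys} is equivalent to
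\begin{equation}\label{eq:volt}
\begin{gathered}
  F(s)=F(\eta)+\int_\eta^s\vp^2(\Omega/N+m)H\,d\rho,\\
  H(s)=\frac{\eta^2}{s^2}H(\eta)
   -\int_\eta^s\frac{\rho^2}{s^2}\vp^2(\Omega/N-m)F\,d\rho,\\
  Y(s)=Y^0(s)+\int_\eta^s\rho\Bigl(1-\frac\rho s\Bigr)\Gamma\,d\rho,\\
  A(s)=\int_\eta^s\frac{NE}{\vp^2}\,d\rho,\qquad
  E(s)=\int_\eta^s\frac{\rho^2}{s^2}\frac{q\vp^2}{2N}
  \bigl((F|F)+(H|H)\bigr)d\rho,
\end{gathered}
\end{equation}
where $\Delta Y^0=0$ and $Y^0$ has the same Cauchy data as $Y$ at $\eta$.

The \emph{regular solution} with parameters $(c,n,b)$, $n>0$, is the
continuous solution of \eqref{eq:volt} with
\[
  \eta=0,\qquad a=0,\qquad F(0)=(c,c),\qquad H(0)=0,\qquad Y^0=(1,n).
\]
Since the kernels are bounded, the contraction principle shows that it
exists near $s=0$, is unique, and depends smoothly on the parameters. It
has $\cI=0$, as one sees by letting $s\to0$.

At infinity we use the norm
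\begin{equation}\label{eq:norm}
  \sup_{s\ge L}\bigl\{e^{\delta s}(|F|+|H|)+|Y|+s^2|Y'|+|A|+s^2|E|\bigr\}.
\end{equation}
A solution on $[L,\infty)$ is \emph{decaying} if \eqref{eq:norm} is
finite and $\vp,\zeta$ are bounded away from zero. In this case
$\Gamma=O(s^{-4})$, so that
\[
  (\vp,\zeta)=(\vp_\infty,\zeta_\infty)+(\vp_1,\zeta_1)/s+O_2(s^{-2}),
  \qquad
  \cI=-2(\vp_\infty\zeta_1+\vp_1\zeta_\infty).
\]
Hence a decaying solution with $\cI=0$ satisfies \eqref{eq:AF}. Its mass
$2\vp_\infty\vp_1$ is continuous with respect to \eqref{eq:norm}.

\begin{proposition}[Nondegenerate stars]\label{pro:star}
There exists $M_0>0$ such that, for $m=\pm1$ and $M\in(0,M_0)$, one can
find $c,n_*,L,\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] The regular solution with parameters $(c,n_*,0)$, called the
\emph{star}, is global and decaying, with mass $M$. It satisfies
$F_1=F_2$, $H_1=H_2$ and $s^2|\cR|\le N/2$.
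\item[(ii)] There is an $\R^2$ valued $C^1$ map $\cZ$, defined near the
state of the star at $s=L$, whose zeros generate decaying solutions on
$[L,\infty)$. These depend continuously on their state at $L$, in the
norm \eqref{eq:norm}.
\item[(iii)] Let $Z_{n,b}$ be the state of the regular solution with
parameters $(c,n,b)$. The map $(n,b)\mapsto\cZ(Z_{n,b}(L))$ vanishes at
$(n_*,0)$, and its differential at this point is invertible.
\end{itemize}
\end{proposition}

The rest of the section is devoted to the proof.

\subsection{Newtonian limit: scaling}
Let $y=\eps s$ and
\begin{gather*}
  \vp=1+\eps^2U,\quad \zeta=1+\eps^2W,\quad A=\eps^2\tilde A,\quad
  E=\eps^3\tilde E,\quad (a,b)=\eps^2(\tilde a,\tilde b),\\
  (F,H)=(\eps^2\tilde F,\eps^3\tilde H)\ \text{ if }m=1,\qquad
  (F,H)=(\eps^3\tilde F,\eps^2\tilde H)\ \text{ if }m=-1 .
\end{gather*}
Derivatives of the new unknowns are taken with respect to $y$. We put
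$(P,\ell)=(\tilde F,0)$ if $m=1$ and $(P,\ell)=(\tilde H,1)$ if $m=-1$,
and
\[
  V=\frac{W-U}\vp-q\tilde A,\quad
  B=\begin{pmatrix}0&\tilde a\\ \tilde b&0\end{pmatrix},\quad
  K_1=\vp^2\Bigl(\frac\Omega N+1\Bigr),\quad
  K_{-1}=\frac{\vp^2}{N}(B-V).
\]
Since $\Omega-N=\eps^2(B-V)$, the first line of \eqref{eq:sys} becomes
\[
  \tilde F'=K_m\tilde H,\qquad (y^2\tilde H)'=-y^2K_{-m}\tilde F .
\]
The other equations keep their form, with $U,W,\tilde A,\tilde E$ as the
differentiated unknowns and with $\cR$, $m\cS$ and $(F|F)+(H|H)$ divided
by $\eps^4$. These three quotients extend smoothly to $\eps=0$, where
they are all equal to $P_1P_2$. The rescaled system is thus smooth up to
$\eps=0$, and so are its regular solutions, which have data
\[
  \tilde a=0,\qquad\tilde F(0)=(\tilde c,\tilde c),\qquad
  U(0)=\tilde A(0)=0,\qquad W(0)=\tilde n .
\]
At $\eps=0$ we have $K_1=2$, $K_{-1}=B-V$ and
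\[
  \Delta W=-\Delta U=\tfrac14P_1P_2,\qquad
  \Delta\tilde A=\tfrac q2P_1P_2 .
\]
Consequently
\begin{equation}\label{eq:newt}
  \Delta P-\frac{\ell(\ell+1)}{y^2}P=2(V-B)P,\qquad
  \Delta V=\frac{1-q^2}2P_1P_2,\qquad V(0)=\tilde n .
\end{equation}
The other spinor component is $\tilde H=P'/2$ if $m=1$, and
$\tilde F=-(y^2P)'/(2y^2)$ if $m=-1$.

\subsection{Newtonian limit: the ground state}
The next two lemmas adapt known arguments for the Choquard equation
\cite{Lieb,CSV}.

\begin{lemma}\label{lem:ground}
For $\eps=0$ and $\tilde b=0$ there is a global regular solution, with
$\tilde c>0$, such that $P_1=P_2=P_*$ has no zeros on $(0,\infty)$, $P_*$
and $P_*'$ decay exponentially, and $V=V_*$ has a positive limit at
infinity.
\end{lemma}

\begin{proof}
For real $w\in H^1_0(0,\infty)$ with $\|w\|_{L^2}\le1$ we minimize
$\mathsf K(w)-\frac12\mathsf D(w)$, where
\[
  \mathsf K(w)=\int_0^\infty
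  \Bigl(w'^2+\frac{\ell(\ell+1)}{y^2}w^2\Bigr)dy,\qquad
  \mathsf D(w)=\iint\frac{w(y)^2w(z)^2}{\max(y,z)}\,dy\,dz .
\]
Hardy's inequality gives $\mathsf D(w)\le2\|w'\|_{L^2}$, so minimizing
sequences are bounded in $H^1$. The regions $\max(y,z)>R$ and
$\max(y,z)<1/R$ contribute $O(1/R)$ to $\mathsf D$, uniformly on bounded
sets. Hence $\mathsf D$ is weakly continuous, and there is a minimizer
$w\ge0$. Dilating a test function shows that the minimum is negative. In
particular $w\neq0$, and
\[
  -w''+\frac{\ell(\ell+1)}{y^2}w-pw+\Lambda w=0,\qquad
  p(y)=\int_0^\infty\frac{w(z)^2}{\max(y,z)}\,dz ,
\]
with $\Lambda\|w\|^2_{L^2}=\mathsf D(w)-\mathsf K(w)>0$.

The function $p$ is continuous on $[0,\infty)$, tends to $0$ at infinity,
and satisfies $y^2p'=-\int_0^yw^2$. By the equation, $w>0$ on
$(0,\infty)$, and $w,w'$ decay exponentially. Near $0$ the equation has a
basis of solutions behaving like $y^{\ell+1}$ and $y^{-\ell}$, and $w$ is
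a multiple of the first one. We take $V_*=(\Lambda-p)/2$ and
$P_*=(-1)^\ell(1-q^2)^{-1/2}w/y$. The remaining unknowns are recovered
from the formulas above.
\end{proof}

We keep this value of $\tilde c$ fixed.

\begin{lemma}\label{lem:nondeg}
Let $\eps=0$, and let $(P^\sharp,V^\sharp)$ be the derivative of the
regular solution with respect to $(\tilde n,\tilde b)$, at $(V_*(0),0)$,
in a direction $(n^\sharp,b^\sharp)$. If $P^\sharp$ and $(P^\sharp)'$
decay exponentially and $V^\sharp$ is bounded, then
$n^\sharp=b^\sharp=0$.
\end{lemma}

\begin{proof}
Set $z_k=P^\sharp_k/P_*$ and $\varrho=y^2P_*^2$. Linearizing
\eqref{eq:newt} we find
\[
  (\varrho z_1')'=2\varrho V^\sharp,\qquad
  (\varrho z_2')'=2\varrho(V^\sharp-b^\sharp),\qquad
  (y^2(V^\sharp)')'=\frac{1-q^2}2\varrho\,(z_1+z_2).
\]
Since $\tilde c$ is fixed, $z_k(0)=0$. Moreover
$\varrho z_k'=y^2(P_*(P_k^\sharp)'-P_*'P_k^\sharp)$ vanishes at $0$ and
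at infinity. Integrating the first two equations gives
\[
  \int_0^\infty\varrho V^\sharp dy=0,\qquad b^\sharp=0 .
\]
Suppose $V^\sharp(0)=n^\sharp>0$. As long as $V^\sharp>0$, the functions
$z_1,z_2$ are increasing and positive, so $V^\sharp$ is increasing. Hence
$V^\sharp>0$ everywhere, a contradiction. By linearity $n^\sharp<0$ is
also impossible.
\end{proof}

\subsection{Decaying solutions}
We need a standard form of the stable manifold theorem, for systems
\begin{equation}\label{eq:abs}
  X'=\mathsf M(1/y,\Xi)X,\qquad
  \Xi'=\mathsf B(1/y,\Xi)(X,X)+y^{-2}\mathsf C(1/y,\Xi),
\end{equation}
where $\mathsf B$ is bilinear in $X$, and $\mathsf M,\mathsf B,\mathsf C$
are smooth near a point $(0,\Xi_\infty)$.

\begin{lemma}\label{lem:stable}
Assume that $\mathsf M_0=\mathsf M(0,\Xi_\infty)$ has no eigenvalue on
the imaginary axis, and let $\pi_{\rm s},\pi_{\rm u}$ be its stable and
unstable projections. Let $(X_*,\Xi_*)$ be a solution such that $X_*\to0$
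exponentially and $\Xi_*\to\Xi_\infty$. Then there are $L,\delta>0$ and a
$C^1$ map $\cZ$ with values in the range of $\pi_{\rm u}$, defined near
$(X_*,\Xi_*)(L)$ and vanishing at this point, such that:
\begin{itemize}
\item[(a)] data at $y=L$ with $\cZ=0$ generate solutions on $[L,\infty)$,
which have finite norm $\sup(e^{\delta y}|X|+|\Xi|)$ and depend
continuously on the data in this norm;
\item[(b)] data in the kernel of $d\cZ$ at $(X_*,\Xi_*)(L)$ generate
solutions of the linearized system for which the same norm is finite.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $X_*(y)$, $e^{y\mathsf M_0}\pi_{\rm s}$ and
$e^{-y\mathsf M_0}\pi_{\rm u}$ are $O(e^{-2\delta y})$ as $y\to\infty$.
Given $(X_0,\Xi_0)$, write $\mathsf R=(\mathsf M-\mathsf M_0)X$ and
consider the equations
\begin{align*}
  X(y)&=e^{(y-L)\mathsf M_0}\pi_{\rm s}X_0
  +\int_L^ye^{(y-z)\mathsf M_0}\pi_{\rm s}\mathsf R\,dz
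  -\int_y^\infty e^{(y-z)\mathsf M_0}\pi_{\rm u}\mathsf R\,dz,\\
  \Xi(y)&=\Xi_0+\int_L^y\bigl(\mathsf B(X,X)+z^{-2}\mathsf C\bigr)dz .
\end{align*}
On the ball $\sup e^{\delta(y-L)}|X|+\sup|\Xi-\Xi_\infty|\le\rho_0$, the
right side is a $C^1$ map with Lipschitz constant $O(\rho_0+1/L)$. Fix
$\rho_0$ small and then $L$ large. The map is then a contraction of the
ball whenever $|X_0|+|\Xi_0-\Xi_\infty|\le\rho_0/C$, with $C$ independent
of $L$. Its fixed point solves \eqref{eq:abs} and is a $C^1$ function of
$(\pi_{\rm s}X_0,\Xi_0)$. For $L$ large, $(X_*,\Xi_*)$ lies in the ball
and is the fixed point associated with its own data. We set
$\cZ(X_0,\Xi_0)=\pi_{\rm u}(X_0-X(L))$. Then (a) is clear, and (b)
follows by differentiating the fixed point.
\end{proof}

\subsection{Proof of Proposition \ref{pro:star}}
The rescaled system has the form \eqref{eq:abs} in the unknowns
\[
  X=y(\tilde F,\tilde H),\qquad
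  \Xi=\bigl((yU)',-y^2U',(yW)',-y^2W',\tilde A,y^2\tilde E,
  \tilde a,\tilde b,\eps\bigr).
\]
Indeed $U=\Xi_1+\Xi_2/y$, $\Xi_1'=y\Delta U$ and $\Xi_2'=-y^2\Delta U$,
and similarly for $W$. For the solution of Lemma \ref{lem:ground}, the
matrix $\mathsf M_0$ has the two double eigenvalues
$\pm\sqrt{2V_*(\infty)}$. Lemma \ref{lem:stable} therefore gives a map
$\cZ$ with values in $\R^2$.

Evaluate $\cZ$ on the regular solutions at $y=L$. We obtain a $C^1$
function of $(\tilde n,\tilde b,\eps)$, which vanishes at
$(V_*(0),0,0)$. By Lemmas \ref{lem:stable}--(b) and \ref{lem:nondeg}, its
differential in $(\tilde n,\tilde b)$ is invertible there. The implicit
function theorem gives, for small $\eps$, a continuous branch of zeros
$(\tilde n_\eps,\tilde b_\eps)$ at which the differential is still
invertible. The corresponding solutions are global and decaying.

For $\eps>0$ we return to the original variables. Since $a=0$ and $\cW$
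vanishes at $s=0$ and at infinity, \eqref{eq:wr} forces $b=0$. The two
components of $(F,H)$ then solve the same linear equation with the same
data, so they coincide. We also have $s^2\cR=O(\eps^2)$ and
$N=1+O(\eps^2)$, uniformly in $s$. Finally, the mass
$2\eps\vp_\infty\Xi_2(\infty)$ is continuous in $\eps$, and
$\Xi_2(\infty)=\frac14\int_0^\infty y^2P_*^2dy>0$ at $\eps=0$. Hence the
mass takes every sufficiently small positive value. We fix $\eps$ so that
it equals $M$, restrict $\cZ$ to this value of $\eps$, and rename
$L/\eps$ and $\eps\delta$ as $L$ and $\delta$. This proves (i)--(iii).
\qed

\section{The throat}\label{sec:throat}

Apply Proposition \ref{pro:star} with $(m,M)=(\pm1,M_\pm)$, and denote
the resulting objects by $c_\pm$, $n_*^\pm$, $L_\pm$, $\cZ_\pm$,
$Z^\pm_{n,b}$. Let
\[
  \xi=(n_+,b_+,n_-,b_-),\qquad \xi_*=(n_*^+,0,n_*^-,0).
\]
We let $\xi$ vary in a closed ball $\cB$ centred at $\xi_*$. It is taken
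so small that $n_\pm>0$, the regular solutions $Z^\pm_{n_\pm,b_\pm}$
exist on $[0,L_\pm]$, and their states at $L_\pm$ lie in the open domain
of $\cZ_\pm$.

For $\eta,\theta>0$ define
\begin{gather*}
  \kappa=-\frac\eta\theta,\qquad
  d_\pm=c_\pm+\theta c_\mp\int_0^1j_\pm(z)\,dz,\\
  j_\pm(z)=(1+z)^2\Bigl(\frac{1+z}{n_\pm+n_\mp z}\pm1\Bigr).
\end{gather*}
Let $Z^\pm_{\eta,\xi}$ be the solution of \eqref{eq:volt} with
\begin{equation}\label{eq:data}
\begin{gathered}
  m=\pm1,\qquad a=a_\pm:=\kappa^2b_\mp,\qquad b=b_\pm,\qquad
  Y^0=\Bigl(1+\frac\eta s,\ n_\pm+n_\mp\frac\eta s\Bigr),\\
  F(\eta)=(c_\pm,d_\pm),\qquad H(\eta)=(\kappa d_\mp,\ c_\mp/\kappa).
\end{gathered}
\end{equation}
The number $\theta$ is fixed by the next lemma.

\begin{lemma}\label{lem:match}
The solutions $Z^+_{\eta,\xi}$ and $Z^-_{\eta,\xi}$ are exchanged by the
reflection of Lemma \ref{lem:refl}, and $\dot u=0$, $r=4\eta$ at
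$s=\eta$. For small $\eta$ and $\xi\in\cB$ there is a value
\[
  \theta=\frac{2(n_++n_-)}{c_+c_-}+O(\eta^2),
\]
continuous in $\xi$, for which both solutions have $\cI=0$.
\end{lemma}

\begin{proof}
At $\tau=0$ we have $u=2\sqrt\eta$, $\dot u=0$,
$v=\sqrt\eta(n_++n_-)$, $2\dot v=\sqrt\eta(n_\pm-n_\mp)$ and $A=Q=0$.
Also $JH(\eta)=(c_\mp,d_\mp)$ and
$JF(\eta)=(\kappa d_\pm,c_\pm/\kappa)$. So the reflection exchanges the
two sets of data and parameters.

For the sign $+$, at $s=\eta$ we compute
\[
  \frac{\cI}{\eta}=\theta c_+c_--2(n_++n_-)
  +\eta^2\Bigl(\frac{d_+d_-}\theta-4(\cR-\cS)\Bigr).
\]
The large component $H_2$ enters $\cR$ and $\cS$ only through
$H_1H_2=c_-d_-$ and $aH_2^2=b_-c_-^2$. The right side is thus smooth in
$(\eta,\theta,\xi)$ up to $\eta=0$, and the implicit function theorem
gives $\theta$. We conclude by Lemmas \ref{lem:cons} and \ref{lem:refl}.
\end{proof}

Although $H_2(\eta)$ is of order $1/\eta$, the throat disappears in the
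limit $\eta\to0$.

\begin{proposition}\label{pro:neck}
There are $s_1,C>0$ such that, for small $\eta$ and all $\xi\in\cB$, the
solution $Z^\pm_{\eta,\xi}$ exists on $[\eta,L_\pm]$ and satisfies
\begin{equation}\label{eq:neck}
  C^{-1}\le\vp,N\le C,\qquad |F|+|\cR|\le C,\qquad
  |H|\le C\Bigl(\frac\eta{s^2}+s\Bigr)
  \qquad\text{on }[\eta,s_1].
\end{equation}
As $\eta\to0$, $Z^\pm_{\eta,\xi}(s)\to Z^\pm_{n_\pm,b_\pm}(s)$, uniformly
for $\xi\in\cB$ and for $s$ in compact subsets of $(0,L_\pm]$.
\end{proposition}

\begin{proof}
Let $k_1>0$ be smaller than $\frac12\min(1,n_+,n_-)$ on $\cB$. Suppose
that on an interval $[\eta,s']$, with $s'\le s_1\le\min(1,L_+,L_-)$, we
have
\begin{equation}\label{eq:boot}
  |F|\le K,\qquad |Y-Y^0|\le k_1,\qquad |A|+|E|\le1 .
\end{equation}
Then $\vp^{\pm1}$, $N^{\pm1}$ and $\Omega$ are bounded independently of
$K$. In what follows, the constants in $O(\cdot)$ may depend on $K$, but
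not on $\eta,\xi,s'$. Since $\eta\le s$, the equation for $H$ in
\eqref{eq:volt} gives
\begin{equation}\label{eq:H}
  H_1=O(s),\qquad H_2=-\theta c_\mp\frac\eta{s^2}+O(s).
\end{equation}
The square $H_2^2$ appears in the sources only with the factor
$a=O(\eta^2)$; this is where the LM structure is used. By \eqref{eq:H},
$H_1H_2$ and $aH_2^2$ are $O(1)$. Hence $\cR$, $\cS$, $\Gamma$ and
$(F|F)+(H|H)$ are $O(1)$, and
\begin{equation}\label{eq:Y}
  |Y-Y^0|+|A|=O(s^2),\qquad |(Y-Y^0)'|+|E|=O(s).
\end{equation}
Since $\int_\eta^\infty\eta\rho^{-2}d\rho=1$, the equation for $F$ gives
$|F|\le C_1+O(s^2)$, with $C_1$ independent of $K$. Choosing $K=C_1+1$
and then $s_1$ small, we improve all the bounds in \eqref{eq:boot}. By
continuity the solution exists on $[\eta,s_1]$ and satisfies
\eqref{eq:neck}, \eqref{eq:H} and \eqref{eq:Y} there.

We next identify the value of $F$ beyond the throat. As $aH_2=O(s)$, we
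have $F_1=c_\pm+O(s^2)$. By \eqref{eq:H} and \eqref{eq:Y},
\[
  F_2'=-\theta c_\mp\frac\eta{s^2}\,j_\pm\Bigl(\frac\eta s\Bigr)+O(s),
\]
and our choice of $d_\pm$ yields
\[
  F_2=d_\pm-\theta c_\mp\int_{\eta/s}^1j_\pm(z)\,dz+O(s^2)
  =c_\pm+O\Bigl(\frac\eta s+s^2\Bigr).
\]

Now take any sequences $\eta_i\to0$ and $\xi_i\to\xi$. By these bounds
and \eqref{eq:sys}, a subsequence of the states converges locally
uniformly on $(0,s_1]$ to a solution with $a=0$, $b=b_\pm$ and
\[
  |F-(c_\pm,c_\pm)|+|Y-(1,n_\pm)|+|A|=O(s^2),\qquad
  |H|+|Y'|+|E|=O(s).
\]
This limit solves \eqref{eq:volt} with $\eta=0$, so it is
$Z^\pm_{n_\pm,b_\pm}$. Since $\cB$ is compact, the convergence is uniform
in $\xi$. Existence and convergence on $[s_1,L_\pm]$ follow from
continuous dependence on the state at $s_1$.
\end{proof}

\section{Existence of wormholes}\label{sec:proof}

We can now prove Theorem \ref{the:main}. Set $\eta=r_0/4$ and define
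continuous maps $\cB\to\R^4$ by
\begin{align*}
  \Phi_\eta(\xi)&=\bigl(\cZ_+(Z^+_{\eta,\xi}(L_+)),\
  \cZ_-(Z^-_{\eta,\xi}(L_-))\bigr),\\
  \Phi_0(\xi)&=\bigl(\cZ_+(Z^+_{n_+,b_+}(L_+)),\
  \cZ_-(Z^-_{n_-,b_-}(L_-))\bigr).
\end{align*}
By Proposition \ref{pro:neck}, $\Phi_\eta$ is well defined for small
$\eta$ and tends uniformly to $\Phi_0$. By Proposition
\ref{pro:star}--(iii), $\Phi_0(\xi_*)=0$ and $\mathsf L=d\Phi_0(\xi_*)$
is invertible. After shrinking $\cB$ we have
\[
  |\xi-\xi_*-\mathsf L^{-1}\Phi_0(\xi)|\le\tfrac12|\xi-\xi_*|
  \qquad\text{on }\cB .
\]
For small $\eta$ the map $\xi\mapsto\xi-\mathsf L^{-1}\Phi_\eta(\xi)$
therefore sends $\cB$ into itself. By Brouwer's theorem $\Phi_\eta$ has a
zero $\xi_\eta$, and the same inequality shows that $\xi_\eta\to\xi_*$.

Take $\xi=\xi_\eta$. Both solutions $Z^\pm_{\eta,\xi}$ exist on
$[\eta,\infty)$ and are decaying. As $\eta\to0$ they converge to the two
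stars, locally uniformly on $(0,L_\pm]$ and in the norm \eqref{eq:norm}
on $[L_\pm,\infty)$. By Lemma \ref{lem:match}, the reflection of
$Z^-_{\eta,\xi}$ continues $Z^+_{\eta,\xi}$ to $(0,\eta]$. We obtain one
solution of \eqref{eq:sys} on $(0,\infty)$, with $m=1$ and $\cI=0$. It is
real analytic, since \eqref{eq:sys} is analytic and has no singularity at
$s=\eta$.

\subsection*{The metric}
Each half is decaying and has $\cI=0$. Thus \eqref{eq:AF} holds at both
ends, and the masses tend to $M_\pm$. On each half we also have
$s^2|\cR|<N$ for small $\eta$. On $[\eta,s_1]$ this follows from
\eqref{eq:neck}, after decreasing $s_1$. On $[s_1,\infty)$ it follows
from the convergence to the star and Proposition \ref{pro:star}--(i). By
\eqref{eq:aut}, $u=\sqrt r$ is then a strictly convex function of
$\tau\in\R$. Its only critical point is $\tau=0$, where $r=4\eta=r_0$.
This proves (i).

\subsection*{The frequencies}
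In order to apply Lemma \ref{lem:reduce} we must check that
$a_+,b_+<0$. For $k=1,2$ let
\[
  I_k^\pm=\int_0^\infty\frac{u^2}N(f_k^2+h_k^2)\,d\tau
  =\int_\eta^\infty\frac{s^2\vp^2}N(F_k^2+H_k^2)\,ds,
\]
computed on $Z^\pm_{\eta,\xi}$. From \eqref{eq:neck} and the convergence
to the stars we get $I_k^\pm\simeq1$. Integrating \eqref{eq:wr} and using
\eqref{eq:data},
\[
  b_\pm I_1^\pm-a_\pm I_2^\pm=\cW|_{\tau=0}
  =\eta^2\Bigl(\frac{c_+c_-}\kappa-\kappa d_+d_-\Bigr)
  =-2\eta(n_++n_-)+O(\eta^3).
\]
Since $a_\pm=\kappa^2b_\mp=O(\eta^2)$, we conclude that
\begin{equation}\label{eq:ab}
  -b_\pm\simeq\eta,\qquad -a_\pm\simeq\eta^3,\qquad
  \lambda^2=(b_+/a_+)^{1/2}\simeq\eta^{-1}.
\end{equation}
Lemma \ref{lem:reduce} now gives a solution of \eqref{eq:EDM}, with
frequencies
\[
  \omega_1=\omega_2=1-\sqrt{a_+b_+},\qquad
  \omega_3=\omega_4=-1-\sqrt{a_+b_+}.
\]
At both ends $f$ and $h$ decay exponentially in $r$, hence so do the
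spinors. The electric field is $Q/r^2$ with $Q$ bounded. If $q=0$, then
$A=E=0$ by \eqref{eq:volt}. This proves (ii).

\subsection*{The size of the fields}
Let $\Sigma_\pm=\{t=0,\ \pm\tau>0\}$. For scalar profiles $F=f/s$ and
$H=h/s$ we have
\[
  \|\Psi_k[\omega,F,H]\|^2_{L^2(\Sigma_\pm)}
  =\frac14\int_{\pm\tau>0}\frac{u^2}N(f^2+h^2)\,d\tau .
\]
Recall that $F_{\rm p}-F_{\rm n}=\lambda^{-1}F_2$ and
$F_{\rm p}+F_{\rm n}=\lambda F_1$, and similarly for $H$. On $\Sigma_-$
the pair $(f,h)$ is the reflection of the one belonging to
$Z^-_{\eta,\xi}$. Therefore, for $k=1,2$,
\begin{align*}
  4\|\psi_{k+2}-\cC\psi_k\|^2_{L^2(\Sigma_+)}&=\lambda^{-2}I_2^+, &
  4\|\psi_{k+2}+\cC\psi_k\|^2_{L^2(\Sigma_+)}&=\lambda^2I_1^+,\\
  4\|\psi_{k+2}+\cC\psi_k\|^2_{L^2(\Sigma_-)}&=\lambda^2\kappa^2I_2^-, &
  4\|\psi_{k+2}-\cC\psi_k\|^2_{L^2(\Sigma_-)}
  &=\lambda^{-2}\kappa^{-2}I_1^- .
\end{align*}
By \eqref{eq:ab} and $|\kappa|\simeq\eta$, the quantities in the left
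column are $\simeq\eta$ and those in the right column are
$\simeq\eta^{-1}$. This gives (iii) and completes the proof. \qed

\end{document}
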